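\documentclass[12pt,leqno]{article}
\usepackage{times,amssymb,amsmath}
\def\O{{\cal O}}
\def\w{\dot{w}}
\def\rk{{\rm rk}}
\def\diag{{\rm diag}}
\def\pf{\noindent{\bf Proof. }}
\def\cvd{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Spherical conjugacy classes and orthogonal simple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the classification of the spherical conjugacy
classes of a simple algebraic group in good, odd characteristic.
\end{abstract}

\section*{Introduction}

A conjugacy class in a simple algebraic group $G$ is spherical when a
Borel subgroup has a dense orbit in it. Classes of involutions are the
basic examples, and there are few others. The first complete lists
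concerned nilpotent orbits. Panyushev determined the spherical ones in
characteristic zero and found that they are represented by sums of root
vectors for orthogonal simple roots (\cite{Pa1,Pa2}). Fowler and
R\"ohrle extended this to good characteristic, with a computer
calculation in the exceptional types (\cite{FR}). For arbitrary classes
the list was found over ${\mathbb C}$ by Cantarini, Carnovale and
Costantini (\cite{CCC}), in good, odd characteristic by Carnovale
(\cite{Ca}), and in the remaining characteristics by Costantini
(\cite{Co1,Co2}). Its semisimple part can also be extracted from the
classification of reductive spherical subgroups (\cite{KR}).

The proof in \cite{Ca} rests on two characterizations of spherical
classes by means of Bruhat cells (\cite{CCC,Ca1,Ca2}). Classes are
discarded type by type, through explicit matrices or tables of
dimensions, and most of the surviving non-symmetric ones are shown to be
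spherical through representatives constructed in \cite{CCC}.

The purpose of this note is to prove the classification of \cite{Ca}
without these ingredients. Apart from the structure theory of reductive
groups, we only use the fact that a spherical variety has finitely many
Borel orbits. In particular, we do not need the classification of
unipotent classes. A single dimension count puts every spherical element
in the form $s\prod_{\alpha\in S}x_\alpha(1)$, where $s$ is semisimple
and $S$ is a set of orthogonal simple roots. The same count in rank two
restricts $s$ and $S$. In the opposite direction, one argument covers all
the unipotent classes. This settles the simply-laced groups with no case
distinction: up to the centre, their spherical classes are the symmetric
ones and those of the elements $\prod_{\alpha\in S}x_\alpha(1)$. With two
root lengths there are six more families, three semisimple (types $B_n$,
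$C_n$, $G_2$) and three mixed (types $B_n$, $C_n$, $F_4$). Each of them
is dealt with by naming a few orthogonal roots.

Several of the ideas have earlier sources. Exclusion by regular elements
in rank two is applied class by class in \cite{Ca,Co2}. Lemma
\ref{normal} uses the Bala--Carter device of centralizing a maximal torus
of the centralizer; for nilpotent elements see \cite{Pa2} and \cite[\S
4]{FR}. The plan of Proposition \ref{unip}, to let a Levi subgroup act on
the terms of degree two and three of a grading, is Panyushev's, and that
proposition should be seen as a version of his height three argument
which works in positive characteristic. Other debts are noted where they
occur, and whatever we borrow is proved here.

Notation is set up in \S \ref{notation}. The general arguments are in \S
\ref{general}, and in \S \ref{classi} we read off the list for each type.

\section{Notation}\label{notation}

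Let $G$ be a simple algebraic group of rank $n$ over an algebraically
closed field $k$ whose characteristic is good and odd (characteristic
zero may be allowed throughout). A central isogeny maps classes onto
classes with finite fibres, so it does not affect sphericity. Hence we
take $G$ simply connected, and we describe elements of spin groups by
their images in $SO_N(k)$. Central factors do not affect sphericity
either. {\em All lists are up to a central factor and omit the central
classes.}

We fix a Borel subgroup $B=TU$, with roots
$\Phi\supset\Phi^+\supset\Delta=\{\alpha_1,\ldots,\alpha_n\}$,
fundamental weights $\omega_i$, Weyl group $W$, length function $\ell$
and longest element $w_0$. The numbering and the coordinates $e_i$ are
those of \cite{Bo}, and $\beta_1=\sum m_i\alpha_i$ is the highest root.
The elements $x_\beta(c)$, $h_\beta(c)$ and $h_i(c)=h_{\alpha_i}(c)$ are
as in \cite{St1}. The root subgroup of $\beta$ is $X_\beta$, and
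$G_\beta=\langle X_{\pm\beta}\rangle\cong SL_2(k)$. Two roots are {\em
strongly orthogonal} if their sum and difference lie outside
$\Phi\cup\{0\}$; the corresponding groups $G_\beta$ then commute.

The class of $g$ is $\O_g$. For $H\leq G$, the $H$-orbit of $g$ under
conjugation is $H\cdot g$ and its centralizer in $H$ is $H_g$. For $s\in
T$ let $\Phi_s=\{\beta\in\Phi\mid\beta(s)=1\}$. The group $G_s$ is
generated by $T$ and the $X_\beta$ with $\beta\in\Phi_s$, so for a
unipotent $u\in G_s$ we have
\begin{equation}\label{dim}
\dim\O_{su}=|\Phi\setminus\Phi_s|+\dim G_s\cdot u .
\end{equation}
We call $su$ {\em mixed} if $s\notin Z(G)$ and $u\neq1$. We call a
non-central semisimple element $s$ {\em symmetric} if $G_s=G_t$ for some
$t$ with $t^2\in Z(G)$. Finally, $t_i(c)$ is the element of $T$, unique
modulo $Z(G)$, on which $\alpha_i$ has value $c$ and the other simple
roots have value $1$. Equalities involving $t_i(c)$ are meant modulo
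$Z(G)$, and are checked by evaluating the simple roots.

\section{Criteria through orthogonal roots}\label{general}

\begin{definition}
An irreducible $G$-variety is {\em spherical} if it contains a dense
$B$-orbit. An element $g$ is spherical if $\O_g$ is.
\end{definition}

\begin{theorem}\label{finite}
(\cite{Br,Vi} in characteristic zero, \cite[Corollary 2.6]{Kn} in
general) A spherical $G$-variety consists of finitely many $B$-orbits.
\end{theorem}

In particular, every $G$-orbit in a spherical variety is spherical.

\begin{definition}
For a set $S\subset\Delta$ of pairwise orthogonal roots, possibly empty,
put $u_S=\prod_{\alpha\in S}x_\alpha(1)$. A {\em standard element} is a
product $su_S$ with $s\in T$ and $S\subset\Phi_s$.
\end{definition}

Conjugation by $T$ rescales the factors of $u_S$ independently. Therefore
\begin{equation}\label{closure}
su_{S'}\in\overline{\O_{su_S}}\quad\mbox{ for every }S'\subset S.
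\end{equation}
The element $u_S$ is regular in the Levi subgroup with simple roots $S$.
So the classes of the $u_S$ are, by definition, the unipotent classes of
type $rA_1+r'\tilde{A}_1$.

\subsection{Necessary conditions}

\begin{lemma}\label{levi}
Let $L$ be a Levi subgroup of $G$ with root system $\Psi$. If $g\in L$ is
spherical in $G$, then $\dim L_g\geq\frac12|\Psi|+\dim Z(L)$.
\end{lemma}
\pf We may assume that $L\supset T$ is a Levi factor of a parabolic
subgroup $P\supset B$. By Theorem \ref{finite}, $\O_g\cap P$ is a finite
union of $B$-orbits. Its image under $P\to L$ is a finite union of
$(B\cap L)$-orbits and contains $L\cdot g$. Hence $\dim L\cdot g\leq\dim
(B\cap L)-\dim Z(L)$, which is the claim.\cvd

\begin{lemma}\label{normal}
Every spherical element is conjugate to a standard one.
\end{lemma}
\pf Let $g$ be spherical, let $A$ be a maximal torus of $G_g$, and let
$L$ be the centralizer of $A$ in $G$. This is a Levi subgroup containing
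$g$, and $Z(L)^\circ=A$ by maximality. The maximal torus $A$ of
$L_g^\circ$ is central, so $L_g^\circ=A\times U'$ with $U'$ unipotent. By
Lemma \ref{levi}, $U'$ is a maximal unipotent subgroup of $L$. After a
conjugation, $L$ is the standard Levi subgroup of some $S\subset\Delta$
and $U'=U\cap L$.

Since $g$ normalizes $U'$, we have $g=su$ with $s\in T$ and $u\in U'$.
Both $g$ and $u$ act trivially on the quotient of $U'$ by its non-simple
root subgroups. Thus $S\subset\Phi_s$, and so $u\in Z(U')$. The structure
constants of $G$ are nonzero in $k$, whence $u=\prod_\theta
x_\theta(c_\theta)$, where $\theta$ runs over the highest roots of the
connected components of $S$. The common kernel of the $\theta$ with
$c_\theta\neq0$ centralizes $g$, so its dimension is at most $\dim
A=n-|S|$. Hence at least $|S|$ coefficients $c_\theta$ are nonzero. This
means that each component of $S$ is a single root and that $g$ is
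$T$-conjugate to $su_S$.\cvd

By a {\em plane} we mean an irreducible root system of rank two obtained
by intersecting $\Phi$ with a subspace.

\begin{lemma}\label{plane}
If the standard element $su_S$ is spherical, then every plane contains a
root of $\Phi_s$ which is not in $\pm S$.
\end{lemma}
\pf A plane $\Psi$ is the root system of a Levi subgroup $L\supset T$.
The element $x=su_{S\cap\Psi}$ of $L$ is spherical in $G$ by
(\ref{closure}), so $\dim L_x\geq3+(n-2)$ by Lemma \ref{levi}. If
$\Psi\cap\Phi_s\subset\pm S$, then $u_{S\cap\Psi}$ is regular in
$L_s^\circ$ and $\dim L_x=n$, a contradiction.\cvd

\begin{proposition}\label{nec}
Assume that $G$ is not of type $G_2$. Let $su_S$ be a spherical standard
element with $s\notin Z(G)$.
\begin{enumerate}
\item[(a)] Either $s$ is symmetric, or some plane of type $B_2$ meets
$\Phi_s$ in exactly two opposite long roots.
\item[(b)] If $S\neq\emptyset$, then there are two root lengths, the
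roots in $S$ are long, and $\Phi_s$ contains all long roots.
\end{enumerate}
\end{proposition}
\pf (a) Put $\epsilon(\beta)=1$ for $\beta\in\Phi_s$ and
$\epsilon(\beta)=-1$ for the other roots. If two of three roots
$\beta,\gamma,\beta+\gamma$ lie in $\Phi_s$, so does the third. Hence
$\epsilon(\beta+\gamma)=\epsilon(\beta)\epsilon(\gamma)$ unless all three
lie outside $\Phi_s$. Suppose that this never happens, and take $t\in T$
with $\alpha_i(t)=\epsilon(\alpha_i)$ for all $i$. Induction on the
height gives $\Phi_t=\Phi_s$, so $s$ is symmetric. If it does happen, the
three roots span a plane, which is not of type $A_2$ by Lemma
\ref{plane}. So it is of type $B_2$. Up to sign it has only one further
root, which is long, and this root lies in $\Phi_s$ by the same lemma.

(b) Let $\alpha\in S$. A plane $\Psi$ through $\alpha$ contains a root
$\beta\neq\pm\alpha$ of $\Phi_s$. Then $\Psi\subset{\mathbb
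Z}\alpha+{\mathbb Z}\beta$, so that $\Psi\subset\Phi_s$, unless $\Psi$ is
of type $B_2$ with long roots $\pm\alpha,\pm\beta$.

For a root system $\Sigma\subset\Phi$ containing $\alpha$, let
$\Lambda(\Sigma)$ be the lattice generated by the roots of $\Sigma$ that
are not orthogonal to $\alpha$. It is stable under $s_\gamma$ for each
$\gamma\in\Sigma$, because either $\gamma$ is a generator or $s_\gamma$
permutes the generators. So, if $\Sigma$ is irreducible,
$\Lambda(\Sigma)$ contains all roots of $\Sigma$ of the same length as
$\alpha$.

If $\Phi$ is simply-laced or $\alpha$ is short, the first paragraph shows
that $\Lambda(\Phi)$ is trivial on $s$. Short roots generate the root
lattice, so $s$ would be central. Thus there are two lengths and $\alpha$
is long. In types $F_4$ and $B_n$ with $n\geq3$, the long roots form an
irreducible system $\Sigma$, and $\Lambda(\Sigma)$ is trivial on $s$ by
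the first paragraph. In type $C_n$ with $n\geq2$, every long root lies in
a plane through $\alpha$, and the first paragraph applies directly.\cvd

The list of symmetric elements is classical (\cite{BdS}).

\begin{lemma}\label{list}
Up to conjugacy, the symmetric elements are the $t_i(c)$ with $m_i=1$ and
$c\neq0,1$, and the $t_i(-1)$ with $m_i=2$.
\end{lemma}
\pf Let $t\in T\setminus Z(G)$ have central square. Write
$\beta(t)=(-1)^{(\beta,\mu)}$ with $\mu$ a coweight of minimal length.
Conjugating $t$, we make $\mu$ dominant. Since $\mu-2\beta_1^\vee$ is not
shorter than $\mu$, we have $(\beta_1,\mu)\leq2$. Moreover $\mu$ is not a
sum $\omega_i^\vee+\omega_j^\vee$ of fundamental coweights, because
$\omega_i^\vee-\omega_j^\vee$ is shorter. Hence $t=t_i(-1)$ with
$m_i\leq2$. Finally, $G_s=G_t$ holds precisely when $s=t_i(c)$ with
$c\neq1$, and with $c^2=1$ if $m_i=2$.\cvd

\subsection{Sufficient conditions}

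\begin{proposition}\label{unip}
Every element $u_S$ is spherical.
\end{proposition}
\pf Assume first that $\Phi$ is simply-laced, with $(\beta,\beta)=2$. Let
$\Phi(j)$ be the set of roots $\beta$ whose {\em degree} $\sum_{\alpha\in
S}(\beta,\alpha)$ equals $j$. A root $\beta\notin\pm S$ lies outside
${\mathbb R}S$, so Bessel's inequality gives $\sum_{\alpha\in
S}(\beta,\alpha)^2<4$. It follows that all degrees are at most $3$. It
also follows that a root in $\Phi(j)\setminus S$, for $j=2,3$, has
product $1$ with exactly $j$ roots of $S$ and is orthogonal to the rest.

Let $P$ be the parabolic subgroup given by the roots of degree $\geq0$,
and $L$ its Levi factor with root system $\Phi(0)$. The products $V$ and
$V_3$ of the root subgroups of degree $\geq2$ and of degree $3$ are
abelian normal subgroups of $P$, and $u_S\in V$. Order $S$, and choose a
Borel subgroup $B_L\supset T$ of $L$ lexicographically, so that a root of
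$L$ is positive if its first nonzero product with a root of $S$ is
positive. We claim that $B_L$ has a dense orbit in $V$.

We start with $V/V_3$. Let $\beta\in\Phi(2)\setminus S$ have product $1$
with $\alpha<\alpha'$ in $S$. Then $\beta-\alpha'$ is a root of $B_L$,
and $x_{\beta-\alpha'}(c)$ commutes with every factor of $u_S$ except
$x_{\alpha'}(1)$. So it conjugates $u_S$ to $u_Sx_\beta(\pm c)$. Also,
$T$ rescales each factor of $u_S$. Thus the $B_L$-orbit of $u_S$ in
$V/V_3$ has every coordinate direction in its tangent space, and it is
dense.

It remains to see that the centralizer of $u_S$ in $B_L$ has a dense
orbit in $V_3$. Let $w=\prod_{\alpha\in S}s_\alpha$. For
$\delta\in\Phi(3)$, the root $\delta'=-w\delta$ lies in $\Phi(3)$ and
$(\delta,\delta')=3-2=1$. Hence
$\gamma_\delta=\delta-\delta'=\delta+w\delta$ is a root, orthogonal to
$S$, and $\gamma_{\delta'}=-\gamma_\delta$. Suppose that $\eta\in\Phi(3)$
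satisfies $(\eta,\gamma_\delta)>0$. Since
$(\gamma_\eta,\gamma_\delta)=2(\eta,\gamma_\delta)\geq2$, we get
$\gamma_\eta=\gamma_\delta$, that is, $\eta-\delta\in{\mathbb R}S$.
Moreover $(\eta,\delta)>(\eta,\delta')\geq0$, because no root has degree
$6$. So $\eta-\delta$ is zero or a root. As ${\mathbb R}S$ contains no
root of degree $0$, we conclude that $\eta=\delta$.

Therefore $\Phi(3)$ splits into pairs $\{\delta,\delta'\}$, and
$\gamma_\delta$ is orthogonal to $S$ and to all the other pairs. Name
each pair so that $\gamma=\gamma_\delta$ is a root of $B_L$. The subgroup
$h_\gamma(k^*)X_\gamma$ of $B_L$ centralizes $u_S$ and the root subgroups
of the other pairs, and it moves $x_{\delta'}(1)$ to every
$x_{\delta'}(a)x_\delta(b)$ with $a\neq0$. Together these subgroups have
a dense orbit in $V_3$, and the claim is proved.

Let $Q$ be generated by the root subgroups of negative degree. Then $QP$
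is dense in $G$, so $Q\cdot V$ is dense in $\overline{G\cdot V}$. By the
claim, the Borel subgroup $QB_L$ has a dense orbit in $\overline{G\cdot
V}$. This variety contains $u_S$, which is thus spherical by Theorem
\ref{finite}.

For $G$ of type $B_n$, $C_n$, $F_4$ or $G_2$ we use a tangent space
argument of Richardson (\cite{Ri}). We have $G=\tilde G^\sigma$ and
$B=\tilde B^\sigma$, where $\tilde G$ is of type $D_{n+1}$, $A_{2n-1}$,
$E_6$ or $D_4$ and $\sigma$ is a graph automorphism (\cite[\S 8]{St2}).
The order of $\sigma$ is invertible in $k$, so ${\rm Lie}(B)={\rm
Lie}(\tilde B)^\sigma$. The simple roots of $\tilde G$ lying over $S$
form an orthogonal set $\tilde S$, and $u_S=u_{\tilde S}$. Hence
$\O_{u_S}$ is covered by finitely many orbits $\tilde B\cdot y$ with
$y\in G$. The points of $G$ in such an orbit correspond to the
$\sigma$-fixed points of $Y=\tilde B/\tilde B_y$. For $z\in Y^\sigma$,
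the surjection ${\rm Lie}(\tilde B)\to T_zY$ remains surjective on
$\sigma$-fixed vectors, so ${\rm Lie}(B)$ maps onto $T_z(Y^\sigma)$. Thus
all $B$-orbits in $Y^\sigma$ are open, and there are finitely many of
them.\cvd

The other classes are handled by the following inequality, taken from
\cite[Theorem 5]{CCC}. Here $\rk(1-w)$ is the rank on ${\mathbb R}\Phi$.

\begin{lemma}\label{cell}
If $x\in BwB$, then $\dim B\cdot x\geq\ell(w)+\rk(1-w)$.
\end{lemma}
\pf Conjugating by $B$, we may take $x=\w v$, where $\w\in N(T)$
represents $w$ and $v\in U$. If $b\in B_x$, then $\w^{-1}b\w=vbv^{-1}$
lies in $B$ and has the same component in $T$ as $b$. So $B_x\subset
T^w(U\cap\w U\w^{-1})$, a subgroup of codimension $\rk(1-w)+\ell(w)$ in
$B$.\cvd

The next fact is well known (\cite[\S 4]{Sp}), and we recall the usual
argument.

\begin{proposition}\label{sym}
Symmetric elements are spherical.
\end{proposition}
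\pf Sphericity depends only on the centralizer, so it suffices to treat
$t\in T$ with $t^2\in Z(G)$. Choose $x\in\O_t\cap N(T)$ so that its image
$w\in W$ has $\rk(1-w)$ maximal. Note that $w^2=1$. If $w\beta=\beta$,
then $x$ acts on $X_\beta$ by a sign. Suppose that the sign is $-1$, and
let $h=h_\beta(\sqrt{-1})$. Then $xh^{-1}$ centralizes a Borel subgroup
of $G_\beta$, hence all of $G_\beta$. Since $h$ is $G_\beta$-conjugate to
a representative of $s_\beta$, the class $\O_t$ contains a representative
of $ws_\beta$, against maximality. So all these signs are $1$.

The other root spaces are exchanged in pairs by the involution ${\rm
Ad}(x)$. As $x$ is semisimple and ${\rm char}(k)\neq2$, we obtain
$$\dim\O_t=\rk(1-{\rm Ad}(x))=\rk(1-w)+{\textstyle\frac12}
|\{\beta\in\Phi\mid w\beta\neq\beta\}|.$$
Take a vector $v$ with $wv=-v$ which is orthogonal to no root moved by
$w$. Conjugating $x$ in $N(T)$, we make $v$ dominant. Then $w$ sends each
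positive root that it moves to a negative one. So the last summand is
$\ell(w)$, and Lemma \ref{cell} applies.\cvd

Our last criterion uses commuting rank one subgroups, as in
\cite{CCC,Co2}, and a comparison with the dense Bruhat cell, as in
\cite{CLT} and in type $F_4$ of \cite{Ca}. Its advantage is that the
fundamental weights can be tested one at a time, so no representative of
the dense orbit is required.

\begin{definition}
A standard element $su_S$ {\em reaches} $\omega_i$ if $\omega_i$ is
$W$-conjugate to a real linear combination of pairwise strongly
orthogonal roots from $S\cup(\Phi\setminus\Phi_s)$.
\end{definition}

\begin{lemma}\label{reach}
Suppose that $g=su_S$ reaches $\omega_i$ for all $i\in I$. Let $d$ be the
number of positive roots involving some $\alpha_i$ with $i\in I$. If
$\dim\O_g\leq d+|I|$, then $g$ is spherical.
\end{lemma}
\pf Let $BwB$ be the cell meeting $\O_g$ in a dense subset, so that
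$\overline{\O_g}\subset\overline{BwB}$. We show that
$w\omega_i=-\omega_i$ for $i\in I$. This gives $\rk(1-w)\geq|I|$ and
$\ell(w)\geq d$, and Lemma \ref{cell} concludes the proof.

Let $R$ be a set of roots through which $g$ reaches $\omega_i$, and let
$M$ be generated by $T$ and the $G_\beta$ with $\beta\in R$. The element
$x=su_{S\cap R}$ lies in $M\cap\overline{\O_g}$ by (\ref{closure}), and
it acts nontrivially on each factor of the flag variety $({\mathbb
P}^1)^R$ of $M$. Conjugating $R$, $M$ and $x$ by $N(T)$, we may assume
that $\omega_i\in{\mathbb R}R$. Some point of $({\mathbb P}^1)^R$ is
moved by $x$ in every coordinate, so an $M$-conjugate of $x$ lies in
$(B\cap M)w_R(B\cap M)$, where $w_R=\prod_{\beta\in R}s_\beta$. Thus
$w_R\leq w$ in the Bruhat order, and $w\omega_i\leq
w_R\omega_i=-\omega_i$ in the dominance order. Being antidominant,
$-\omega_i$ is the lowest element of $W\omega_i$, so equality holds.\cvd

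\begin{remark}\label{BC}{\rm
In types $B_n$ and $C_n$ the weight $\omega_i$ is proportional to
$e_1+\cdots+e_i$. So it is reached if $S\cup(\Phi\setminus\Phi_s)$
contains $[i/2]$ roots $e_a\pm e_b$ and, for odd $i$, one root $e_j$ or
$2e_j$, with all indices distinct. For $I=\{1,\ldots,r\}$ we have
$$d+|I|=n^2-(n-r)^2+r=r(2n+1-r).$$}
\end{remark}

\section{The classification}\label{classi}

By Lemma \ref{normal} and Proposition \ref{unip}, the spherical unipotent
classes are exactly those of the elements $u_S$. The symmetric classes,
listed in Lemma \ref{list}, are spherical by Proposition \ref{sym}. By
Proposition \ref{nec} there are no other spherical classes in the
simply-laced types, so there we only have to name these classes. In the
other types we also determine the remaining ones. The names of the
representatives are those of \cite{Ca}.

\subsection{Type $G_2$}
\begin{theorem}
In type $G_2$ the spherical classes are the unipotent classes $A_1$ and
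$\tilde A_1$ and the classes of $h_1(-1)$ and $h_1(\zeta)$, where
$\zeta\in k^*$ is a fixed element of order $3$.
\end{theorem}
\pf The nonempty sets $S$ are $\{\alpha_1\}$ and $\{\alpha_2\}$. Let
$su_S$ be spherical with $s\neq1$. Since $\dim B=8$, we have
$|\Phi_s|\geq4$. Two non-proportional roots generate the root lattice
unless they are orthogonal or both long, in which case they generate a
sublattice of index $2$ or $3$. So $s$ is conjugate to $t_2(-1)=h_1(-1)$,
or it is one of the elements $t_1(\zeta^{\mp1})=h_1(\zeta^{\pm1})$, which
are exchanged by $w_0$. If $S\neq\emptyset$, then (\ref{dim}) gives a
dimension of at least $8+2$ or $6+4$, which is too large.

The element $t_2(-1)$ is symmetric. The element $t_1(\zeta)$ reaches the
short root $\omega_1$, and its class has dimension $6=5+1$, so Lemma
\ref{reach} applies.\cvd

\subsection{Type $A_n$}
\begin{theorem}
The spherical classes of $SL_{n+1}(k)$ are the semisimple classes with
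two eigenvalues, which are symmetric, and the unipotent classes of Jordan
type $(2^m,1^{n+1-2m})$ with $1\leq m\leq[\frac{n+1}{2}]$. In particular,
every class of $SL_2(k)$ is spherical.
\end{theorem}
\pf All $m_i$ equal $1$, and $t_i(c)$ has two eigenvalues, of ratio $c$
and multiplicities $i$ and $n+1-i$. Each root of $S$ gives $u_S$ one
Jordan block of size $2$.\cvd

\subsection{Type $C_n$}
\begin{theorem}
For $n\geq2$, the spherical classes of $Sp_{2n}(k)$ are:
\begin{enumerate}
\item[(i)] those of $\sigma_l=\diag(-I_l,I_{n-l},-I_l,I_{n-l})$ with
$1\leq l\leq[\frac n2]$, and those of $a_\lambda=\diag(\lambda
I_n,\lambda^{-1}I_n)$ and
$c_\lambda=\diag(\lambda,I_{n-1},\lambda^{-1},I_{n-1})$ with
$\lambda^2\neq0,1$;
\item[(ii)] the unipotent classes of Jordan type $(2^m,1^{2n-2m})$ with
$1\leq m\leq n$;
\item[(iii)] those of $\sigma_lu$, where $u\in G_{\sigma_l}$ is unipotent
of Jordan type $(2,1^{2n-2})$.
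\end{enumerate}
\end{theorem}
\pf A short root of $S$ gives $u_S$ two blocks of size $2$, and
$\alpha_n$ gives one. This yields (ii). The symmetric elements are
$t_n(\lambda^2)=a_\lambda$ and $t_l(-1)=\sigma_l$ for $l<n$, and
$\sigma_l$ is conjugate to $-\sigma_{n-l}$.

Let $s\in T\setminus Z(G)$ be spherical and not symmetric. By Proposition
\ref{nec}(a), up to $W$ and a sign, $e_2(s)=1$ and $e_1(s)=\lambda$ with
$\lambda^2\neq1$. Suppose that $e_j(s)\neq1$ for some $j\geq3$. Lemma
\ref{plane}, applied to the two planes spanned by $e_1-e_2$ and $e_2\pm
e_j$, gives $\lambda=e_j(s)=\lambda^{-1}$, which is absurd. So
$s=c_\lambda$. This element reaches $\omega_1$ and $\omega_2$ through
$2e_1$ and $e_1+e_2$, and its class has dimension $2(2n-1)$. It is
spherical by Lemma \ref{reach} and Remark \ref{BC}.

By Proposition \ref{nec}(b), a mixed spherical standard element has
$S=\{2e_n\}$ and $e_j(s)=\pm1$ for all $j$. The mixed elements of this
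shape give the classes in (iii). Conversely, take such an element. Let
$a$ of the values $e_j(s)$ be equal to $e_n(s)$, and put $b=n-a$. The
transvections of $Sp_{2a}(k)$ form a class of dimension $2a$, so
$\dim\O_{su_S}=4ab+2a=2a(2b+1)$. Using $2e_n$ and the roots $e_i-e_j$
with $e_i(s)\neq e_j(s)$, we reach $\omega_1,\ldots,\omega_r$ for
$r=\min(2a,2b+1)$. Since $r(2n+1-r)=2a(2b+1)$, Lemma \ref{reach}
applies.\cvd

\subsection{Type $D_n$}
\begin{theorem}\label{dn}
For $n\geq4$, the spherical classes of $SO_{2n}(k)$ are:
\begin{enumerate}
\item[(i)] those of the diagonal matrices $\sigma_l$, $a_\lambda$,
$c_\lambda$ above, with $1\leq l\leq[\frac n2]$ and $\lambda^2\neq0,1$,
and their images under the graph automorphism exchanging $\alpha_{n-1}$
and $\alpha_n$;
\item[(ii)] the unipotent classes of Jordan type $(2^{2m},1^{2n-4m})$
with $1\leq m\leq[\frac n2]$, or $(3,2^{2m},1^{2n-3-4m})$ with $0\leq
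m\leq[\frac n2]-1$.
\end{enumerate}
\end{theorem}
\pf The symmetric elements are $t_1(\lambda)=c_\lambda$,
$t_l(-1)=\sigma_l$ for $l\leq n-2$, $t_n(\lambda^2)=a_\lambda$ and its
image $t_{n-1}(\lambda^2)$. Again $\sigma_l$ is conjugate to
$-\sigma_{n-l}$. Each root of $S$ gives $u_S$ two blocks of size $2$,
except that $\alpha_{n-1}$ and $\alpha_n$ together give blocks of sizes
$3$ and $1$. The Jordan type determines a class up to the graph
automorphism, which permutes the $u_S$.\cvd

\subsection{Type $B_n$}
\begin{theorem}\label{bn}
For $n\geq2$, the spherical classes of $SO_{2n+1}(k)$ are:
\begin{enumerate}
\item[(i)] those of $\rho_l=\diag(1,-I_l,I_{n-l},-I_l,I_{n-l})$ with
$1\leq l\leq n$, and those of $b_\lambda=\diag(1,a_\lambda)$ and
$d_\lambda=\diag(1,c_\lambda)$ with $\lambda^2\neq0,1$;
\item[(ii)] the unipotent classes of Jordan type $(2^{2m},1^{2n+1-4m})$
with $1\leq m\leq[\frac n2]$, or $(3,2^{2m},1^{2n-2-4m})$ with $0\leq
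m\leq[\frac{n-1}2]$;
\item[(iii)] those of $\rho_nu$, where $u\in SO_{2n}(k)$ is unipotent of
Jordan type $(2^{2m},1^{2n-4m})$ with $1\leq m\leq[\frac n2]$.
\end{enumerate}
\end{theorem}
\pf A long root of $S$ gives $u_S$ two blocks of size $2$, and $\alpha_n$
gives one of size $3$. This yields (ii). The symmetric elements are
$t_1(\lambda)=d_\lambda$ and $t_l(-1)=\rho_l$.

Let $s\in T\setminus Z(G)$ be spherical and not symmetric. By Proposition
\ref{nec}(a) we may assume that $e_1(s)=e_2(s)=\lambda$ with
$\lambda^2\neq1$. For $j\geq3$, Lemma \ref{plane} applied to the plane
spanned by $e_1-e_j$ and $e_2+e_j$ gives $e_j(s)=\lambda^{\pm1}$. After
reflections in some of the $e_j$, all these values equal $\lambda$, and
$s=b_\lambda$. This element reaches every $\omega_i$ through the roots
$e_a+e_b$ and $e_j$. Its class has dimension $n(n+1)$, so it is spherical
by Lemma \ref{reach} and Remark \ref{BC}.

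By Proposition \ref{nec}(b), a mixed spherical standard element has
$s=\rho_n$, and $S$ consists of $m\geq1$ long roots. These elements give
the classes in (iii), because the centralizer of $\rho_n$ in
$SO_{2n+1}(k)$ is $O_{2n}(k)$, where the Jordan type determines the
class. For the converse, note that an element $u\in SO_N(k)$ of type
$(2^{2m},1^{N-4m})$ is given by the totally isotropic $2m$-space $E={\rm
Im}(u-1)$ and a nondegenerate element of $\bigwedge^2E$. So its class has
dimension
\begin{equation}\label{square}
2m(N-2m)-m(2m+1)+m(2m-1)=2m(N-2m-1).
\end{equation}
Hence $\dim\O_{\rho_nu_S}=2n+2m(2n-2m-1)=(2m+1)(2n-2m)$. Using $S$ and
the short roots, we reach $\omega_1,\ldots,\omega_r$ for
$r=\min(2m+1,n)$. We have $r(2n+1-r)=(2m+1)(2n-2m)$, also when $r=n=2m$,
so Lemma \ref{reach} applies.\cvd

\begin{remark}{\rm
In the first arXiv version of \cite{Ca}, the range for the Jordan types
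$(3,2^{2m},1,\ldots,1)$ is printed as starting from $m=1$. The value
$m=0$ has to be included, as in Theorems \ref{dn} and \ref{bn}.}
\end{remark}

\subsection{Type $E_6$}
\begin{theorem}
In type $E_6$ the spherical classes are the unipotent classes $A_1$,
$2A_1$, $3A_1$ and the symmetric classes of $p_1=h_1(-1)h_4(-1)h_6(-1)$
and of
$$p_{2,c}=h_1(c^2)h_2(c^3)h_3(c^4)h_4(c^6)h_5(c^5)h_6(c^4),\qquad
c^3\neq0,1.$$
\end{theorem}
\pf The largest sets $S$ have three elements, and $(m_i)=(1,2,2,3,2,1)$.
We have $p_{2,c}=t_6(c^3)$, and $w_0$ maps $t_1(c)$ to $t_6(c^{-1})$. The
elements $p_1=t_2(-1)$, $t_3(-1)$, $t_5(-1)$ are conjugate, being equal
to $h_\beta(-1)$ for $\beta=\beta_1,\alpha_1,\alpha_6$.\cvd

\subsection{Type $E_7$}
\begin{theorem}
In type $E_7$ the spherical classes are the unipotent classes $A_1$,
$2A_1$, $(3A_1)'$, $(3A_1)''$, $4A_1$ and the symmetric classes of
$$q_1=h_2(\zeta)h_5(-\zeta)h_6(-1)h_7(\zeta),\qquad
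q_2=h_3(-1)h_5(-1)h_7(-1),$$
$$q_{3,a}=h_1(a^2)h_2(a^3)h_3(a^4)h_4(a^6)h_5(a^5)h_6(a^4)h_7(a^3),$$
where $\zeta$ is a fixed square root of $-1$ and $a^2\neq0,1$.
\end{theorem}
\pf The largest sets $S$ have four elements, and the primes distinguish
the two classes of Levi subgroups of type $3A_1$. Here
$(m_i)=(2,2,3,4,3,2,1)$. We have $q_1=t_2(-1)$ and $q_{3,a}=t_7(a^2)$.
The elements $q_2=t_1(-1)$ and $t_6(-1)$ are conjugate, being equal to
$h_\beta(-1)$ for $\beta=\beta_1,\alpha_7$.\cvd

\subsection{Type $E_8$}
\begin{theorem}
In type $E_8$ the spherical classes are the unipotent classes $A_1$,
$2A_1$, $3A_1$, $4A_1$ and the symmetric classes of $r_1=h_2(-1)h_3(-1)$
and $r_2=h_2(-1)h_5(-1)h_7(-1)$.
\end{theorem}
\pf The largest sets $S$ have four elements, and
$(m_i)=(2,3,4,6,5,4,3,2)$. We have $r_1=t_1(-1)$ and $r_2=t_8(-1)$.\cvd

\subsection{Type $F_4$}
\begin{theorem}
In type $F_4$ the spherical classes are the unipotent classes $A_1$,
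$\tilde A_1$, $A_1+\tilde A_1$, the symmetric classes of
$f_1=h_2(-1)h_4(-1)$ and $f_2=h_3(-1)$, and the mixed class of
$f_2x_{\beta_1}(1)$.
\end{theorem}
\pf A set $S$ contains at most one long and one short root. We have
$(m_i)=(2,3,4,2)$, $f_1=t_1(-1)$ and $f_2=t_4(-1)$.

Suppose that $1\neq s\in T$ is spherical and not symmetric. All planes of
type $B_2$ are $W$-conjugate. So, exactly as in Theorem \ref{bn}, we may
assume that $e_j(s)=\lambda$ for $1\leq j\leq4$, with $\lambda^2\neq1$.
The root $\nu=\frac12(-e_1-e_2+e_3+e_4)$ has $\nu(s)=\pm1$, and Lemma
\ref{plane} applied to the plane of $\nu$ and $e_1$ forces $\nu(s)=1$.
Then the roots $\nu+e_1$, $e_2$ and $\nu+e_1+e_2$ have values $\lambda$,
$\lambda$ and $\lambda^2$, against the same lemma.

Let $su_S$ be mixed and spherical. By Proposition \ref{nec}(b), $S$ is a
single long root and all long roots are trivial on $s$. Since $\alpha_1$,
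$\alpha_2$, $\alpha_2+2\alpha_3$ and $\alpha_2+2\alpha_3+2\alpha_4$ are
long, $s$ is one of $t_3(-1)$, $t_4(-1)$ and their product. These are
conjugate under $\langle s_{\alpha_3},s_{\alpha_4}\rangle$, so we may
take $s=f_2$. Then $\Phi_s=\{\pm e_i,\pm e_i\pm e_j\}$ is of type $B_4$,
and its Weyl group is transitive on long roots. Thus the only candidate
is the class of $f_2x_{\beta_1}(1)$, which contains
$g=f_2x_{\alpha_1}(1)$.

By (\ref{dim}) and (\ref{square}), $\dim\O_g=16+12=|\Phi^+|+4$. The root
$\eta=\frac12(1,1,1,1)$ lies outside $\Phi_s$ and is strongly orthogonal
to $\alpha_1=(0,1,-1,0)$. The vectors
$$\alpha_1,\qquad\alpha_1+2\eta=(1,2,0,1),\qquad
\alpha_1+\eta={\textstyle\frac12}(1,3,-1,1),\qquad\eta$$
are $W$-conjugate to $\omega_1=(1,1,0,0)$, $\omega_2=(2,1,1,0)$,
$\omega_3=\frac12(3,1,1,1)$ and $\omega_4=(1,0,0,0)$, respectively. So
$g$ is spherical by Lemma \ref{reach}.\cvd

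\begin{remark}{\rm
Outside type $G_2$, standard elements have been discarded only through
Lemma \ref{plane}. So in these types its converse holds too: a standard
element $su_S$ is spherical if and only if every plane meets
$\Phi_s\setminus\pm S$.}
\end{remark}

\end{document}
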